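\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\fhi}{\varphi}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Core}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Cantor}{{}^{\omega}2}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\pend}{\operatorname{end}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title{Every analytic quasi-order is a convex set of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Analytic quasi-orders, Borel reducibility, invariant universality, bi-embeddability, intervals, classwise Borel embeddability}
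\subjclass[2020]{03E15}

\begin{abstract}
We prove that every analytic quasi-order is isomorphic, on the level of quotients and with Borel liftings in both directions, to a Borel convex subset of the embeddability order of countable graphs. In particular, embeddability is invariantly universal with respect to bi-embeddability, which answers a question of Camerlo, Marcone and Motto Ros. It follows that the intervals of the embeddability order are exactly the bounded partial orders that are quotients of analytic quasi-orders, and that bi-embeddability of graphs is complete for analytic equivalence relations under classwise Borel embeddability. We also characterize, in terms of convex sets, the quasi-orders that are invariantly universal with respect to their own equivalence relation. Weak-homomorphism, although complete, is not one of them.
\end{abstract}

\maketitle

\section{Introduction}

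Let $R$ and $S$ be analytic quasi-orders on standard Borel spaces $X$ and $Z$. A \emph{Borel reduction} of $R$ to $S$ is a Borel map $f\colon X\to Z$ such that $x\,R\,y\iff f(x)\,S\,f(y)$. We write $R\sim_B S$ if there are Borel reductions in both directions, and we call $S$ \emph{complete} if all analytic quasi-orders reduce to it. The equivalence relation $S\cap S^{-1}$ is denoted by $E_S$.

Louveau and Rosendal \cite{LR} showed that embeddability $\sqsubseteq$ between countable graphs is complete. Friedman and Motto Ros \cite{FMR} then found, for each analytic quasi-order $R$, a Borel class of graphs closed under isomorphism on which $\sqsubseteq$ is bireducible with $R$. Camerlo, Marcone and Motto Ros \cite{CMMR} turned this into a general notion: for an analytic equivalence relation $E\subseteq E_S$, the pair $(S,E)$ is \emph{invariantly universal} if each analytic quasi-order is bireducible with the restriction of $S$ to an $E$-invariant Borel set. They verified this for many pairs from combinatorics, topology and analysis. Groups, quandles and fields were treated later in \cite{CMR,BCM}.

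In all these examples $E$ is isomorphism of the objects in question. The property gets stronger as $E$ grows, and its strongest form, $E=E_S$, is the one that depends on the quasi-order alone. This form is the subject of \cite[Question 6.4]{CMMR}. It asks whether $(S,E_S)$ is invariantly universal for some natural morphism relation $S$, whether this fails for some natural complete one, and what happens for embeddability of graphs and for the other relations of that paper. As its authors observe, their method cannot decide this, since it needs $E$ to be reducible to an orbit equivalence relation. To our knowledge no natural example of either kind has been given.

The difficulty is that one can no longer work with isomorphic copies of well-chosen codes. If $\eta$ is a self-embedding of a code $G$, then all the induced subgraphs lying between $\eta(G)$ and $G$ have to be admitted, and they have to be recognized and decoded in a Borel way. We shall in fact control all graphs that lie between any two codes.

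\begin{defin}\label{defconvex}
Let $S$ be an analytic quasi-order on $Z$. A set $B\subseteq Z$ is \emph{convex} if $z\in B$ whenever $z_0\,S\,z\,S\,z_1$ for some $z_0,z_1\in B$. We say that $S$ is \emph{convexly universal} if for every analytic quasi-order $R$ on a standard Borel space $X$ there are a Borel convex set $B\subseteq Z$ and Borel maps $f\colon X\to B$ and $h\colon B\to X$ such that, for all $z,z'\in B$ and $x\in X$,
\[
z\,S\,z'\iff h(z)\,R\,h(z')\qquad\text{and}\qquad h(f(x))\,E_R\,x .
\]
\end{defin}

Here $f$ and $h$ induce mutually inverse isomorphisms between the partial orders $X/E_R$ and $B/E_S$. Convex sets are $E_S$-invariant. Hence if $S$ is convexly universal, then $(S,E)$ is invariantly universal for every analytic equivalence relation $E\subseteq E_S$.

Our main result, Theorem \ref{main}, states that \emph{embeddability between countable graphs is convexly universal}. This answers the question above for graphs, and it determines the local structure of their embeddability order. The known universality theorems place a given partial order inside the embeddability order, but do not say what else lies between its elements. Theorem \ref{main} shows that there need be nothing else. Thus every countable bounded partial order, the real segment $[0,1]$ and the ordinal $\omega_1+1$ all occur as intervals.

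Convexity is not an artifact of the proof. By Theorem \ref{criterion}, whenever $(S,E_S)$ is invariantly universal the sets witnessing this can be chosen convex. This gives an order-theoretic obstruction, and with it a natural complete morphism relation for which $(S,E_S)$ is not invariantly universal.

The proof of Theorem \ref{main} has two independent parts. In Section \ref{secsets} we represent an arbitrary analytic quasi-order as inclusion modulo an analytic group $\Gamma$ of permutations, on a Borel convex family of subsets of $\omega$. In Section \ref{secgraphs} we realize inclusion modulo any such $\Gamma$ as a Borel interval of graphs. For this we build a graph whose self-embeddings induce exactly $\Gamma$ on a certain set of vertices, although $\Gamma$ need not be closed or even Borel. The two parts are combined in Section \ref{secmain}. Section \ref{secappl} has applications to intervals, equivalence relations, infinitary axiomatizations, homomorphisms and metric spaces. The relations of \cite{CMMR} that we leave undecided are discussed in Section \ref{secopen}.

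Several devices have precedents. Witnesses for an analytic quasi-order are composed algebraically in \cite{LR}. Comparing countable families by cofinality is the jump operation of Rosendal \cite{Ros}. Our extension of partial bijections to permutations is a version, modulo finite sets, of the globalization of partial actions \cite{Aba,KL}. Borel saturations are obtained from uniqueness arguments in \cite{FMR,CMMR}.

\section{Some preliminaries and notations}

Graphs are simple, and an embedding is an isomorphism onto an induced subgraph. The Polish space of graphs on $\omega$ is denoted by $\Gr$, and bi-embeddability by $\equiv$. Graphs on other countably infinite sets are identified with elements of $\Gr$ in the usual Borel way. For $G\sqsubseteq H$, the \emph{interval} $[G,H]$ is $\{K\in\Gr\mid G\sqsubseteq K\sqsubseteq H\}$. A partial order is \emph{bounded} if it has a least and a greatest element.

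We write $A\subseteq^*A'$ if $A\setminus A'$ is finite. For a finite binary string $s$, we let $[s]$ be the set of its extensions in $\Cantor$. A subgroup $\Gamma$ of the symmetric group $S_\infty$ gives a quasi-order on $\Pow(\omega)$:
\[
A\leq_\Gamma A'\iff \exists\gamma\in\Gamma\ (\gamma A\subseteq A').
\]
The free group on a set $Y$ is denoted by $F(Y)$ and identified with the set of reduced words. If $Y$ is a standard Borel space, so is $F(Y)$.

We use the following classical theorems.
\begin{enumerate}[(F1)]
\item An injective Borel map between standard Borel spaces has Borel range and Borel inverse \cite[15.2]{Kec}. So a Borel set $D\subseteq Y\times Y'$ with at most one point in each vertical section is the graph of a Borel function with Borel domain.
\item If $Y'$ is Polish and all vertical sections of a Borel set $D\subseteq Y\times Y'$ are compact, then $D$ has Borel projection and a Borel uniformization \cite[18.18]{Kec}.
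\item If an analytic set has a property which is $\boldsymbol\Pi^1_1$ on $\boldsymbol\Sigma^1_1$, then so does one of its Borel supersets \cite[35.10]{Kec}.
\end{enumerate}

\section{Construction of sufficiently homogeneous families of sets}\label{secsets}

Throughout this section $R$ is an analytic quasi-order on a nonempty standard Borel space $X$.

Choose a Borel set $W\subseteq X\times X\times{}^\omega\omega$ which projects onto $R$ and contains the triples $e_x=(x,x,\vec 0)$ for all $x\in X$. For $e=(x,y,w)\in W$ put $e^-=x$ and $e^+=y$. Using a Borel injection, regard $W$ as a Borel subset of $\Cantor$. A \emph{path} is a nonempty finite sequence $\pi=(e_0,\dots,e_m)$ from $W$ with $e_{i+1}^+=e_i^-$ for $i<m$. We put $\pend(\pi)=e_m^-$. The notation $\rho\subseteq\pi$ will mean that $\rho$ is a \emph{nonempty} initial segment of $\pi$. For a path $\pi$ it implies $\pend(\pi)\,R\,\pend(\rho)$.

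Let $U$ be the set of nonempty finite tuples of binary strings of a common finite length. For a nonempty finite sequence $\pi=(e_0,\dots,e_m)$ from $\Cantor$ let
\[
\pi[n]=(e_0\restriction n,\dots,e_m\restriction n)\in U,\qquad N_\pi=\{\pi[n]\mid n\in\omega\}.
\]
The sets $N_\pi$ are infinite and pairwise almost disjoint, and they are disjoint for sequences of different lengths. Let $J=\bigcup_{k\in\omega}J_k$ be a union of pairwise disjoint countably infinite sets, disjoint from $U$, and let $V=U\cup J$.

\begin{defin}
A set $A\subseteq V$ has \emph{type} $\pi$, where $\pi$ is a path, if
\begin{enumerate}[(a)]
\item $V\setminus A\subseteq^* J\cup\bigcup_{\rho\subseteq\pi}N_\rho$;
\item $N_\pi\setminus A$ is infinite;
\item $A\cap J_k$ and $A\cap N_\rho$ are infinite for all $k\in\omega$ and $\rho\subseteq\pi$.
\end{enumerate}
\end{defin}

Suppose that $A\subseteq A'$ have types $\pi$ and $\pi'$. By (b) for $A'$ and (a) for $A$, the set $N_{\pi'}$ has infinite intersection with some $N_\rho$ with $\rho\subseteq\pi$. Therefore
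\begin{equation}\label{types}
\pi'\subseteq\pi .
\end{equation}
In particular a set has at most one type. By (F1), the family $\A$ of sets which have a type is Borel, and the type is a Borel function on $\A$. For $A$ of type $\pi$ put $\fhi(A)=\pend(\pi)$. The members of $\A$ are coinfinite, and both $\A$ and $\fhi$ are invariant under finite changes.

\begin{lemma}\label{lemmaA}
\begin{enumerate}[i)]
\item If $A\subseteq C\subseteq A'$ and $A,A'\in\A$, then $C\in\A$ and $\fhi(A)\,R\,\fhi(A')$.
\item If $A\in\A$ and $x\,R\,\fhi(A)$, then some $C\subseteq A$ in $\A$ has $\fhi(C)=x$.
\item There is a Borel map $x\mapsto A_x$ from $X$ to $\A$ with $\fhi(A_x)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $\pi,\pi'$ be the types of $A,A'$. Then \eqref{types} gives $\fhi(A)\,R\,\fhi(A')$. As $N_{\pi'}\setminus C$ is infinite, there is a longest $\rho\subseteq\pi$ such that $N_\rho\setminus C$ is infinite. Then $C$ has type $\rho$.

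ii) Let $\pi$ be the type of $A$, and choose $e\in W$ with $e^-=x$ and $e^+=\pend(\pi)$. By (a), $N_{\pi\conc e}\subseteq^*A$. So $A\setminus\{(\pi\conc e)[2n]\mid n\in\omega\}$ has type $\pi\conc e$.

iii) Take $A_x=V\setminus\{(e_x)[2n]\mid n\in\omega\}$, which has type $(e_x)$.
\end{proof}

The next lemma says that the part of $\A$ below $A$ depends only on $\fhi(A)$. The sets $J_k$ are there to hide the length of the type of $A$. Let
\[
\T=\{(A,A')\in\A\times\A\mid\fhi(A)=\fhi(A')\}.
\]

\begin{lemma}\label{lemmahom}
To each $t=(A,A')\in\T$ one can assign, in a Borel way, a bijection $j_t\colon A\to A'$ such that for all $C\subseteq A$ we have $C\in\A\iff j_t(C)\in\A$, and $\fhi(C)=\fhi(j_t(C))$ when $C\in\A$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the types of $A,A'$. Define an injection $\theta_\pi\colon U\to U$ by $\theta_\pi(u)=\pi[n]\conc u$, where $n$ is the length of the strings in $u$. Then $\theta_\pi(N_\sigma)=N_{\pi\conc\sigma}$, and the range of $\theta_\pi$ is disjoint from $N_\rho$ for $\rho\subseteq\pi$. Define $\theta_{\pi'}$ likewise. By (a), the set $U_0=\theta_\pi^{-1}(A)\cap\theta_{\pi'}^{-1}(A')$ is cofinite in $U$. Partition $A$ into
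\begin{itemize}
\item the set $\theta_\pi(U_0)$;
\item the sets $A\cap N_\rho$, for $\rho\subseteq\pi$, followed by the sets $A\cap J_k$, all listed as $Z_0,Z_1,\dots$;
\item the remainder $Y$.
\end{itemize}
Each $Z_k$ is infinite by (c). So is $Y$, which almost contains $N_{(e)}$ for any $e\in\Cantor$ other than the first term of $\pi$. Partition $A'$ in the same way into $\theta_{\pi'}(U_0)$, the sets $Z'_k$, and $Y'$. Let $j_t$ send $\theta_\pi(u)$ to $\theta_{\pi'}(u)$ for $u\in U_0$, and let it map $Z_k$ onto $Z'_k$ and $Y$ onto $Y'$ by the bijections which are increasing for a fixed enumeration of $V$. This is Borel in $t$.

Let $C\subseteq A$. By \eqref{types}, a type of $C$ must have the form $\pi\conc\sigma$, with $\sigma$ possibly empty. Put $M_\tau=\theta_\pi(N_\tau\cap U_0)$. If $\pi\conc\sigma$ is a path, then $C$ has type $\pi\conc\sigma$ if and only if
\begin{enumerate}[(a$'$)]
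\item $A\setminus C\subseteq^*\bigcup_kZ_k\cup\bigcup_{\tau\subseteq\sigma}M_\tau$;
\item $\sigma$ is empty or $M_\sigma\setminus C$ is infinite;
\item $C\cap Z_k$ and $C\cap M_\tau$ are infinite for all $k\in\omega$ and $\tau\subseteq\sigma$.
\end{enumerate}
The map $j_t$ turns these conditions into the corresponding ones for $j_t(C)\subseteq A'$. Since $\pend(\pi)=\pend(\pi')$, the sequence $\pi\conc\sigma$ is a path exactly when $\pi'\conc\sigma$ is, and then they have the same end. The lemma follows.
\end{proof}

We now extend the maps $j_t$ to permutations of a larger countable set, without creating new inclusions. Identify $V$ with $\omega$. For $t=(A,A')\in\T$ and $i\in\omega$ let
\[
[t]_i=(A\cap i,\ A'\cap i,\ j_t(i),\ j_t^{-1}(i)),
\]
where an undefined value is recorded by a special symbol. The set $\T_i=\{[t]_i\mid t\in\T\}$ is countable, and if $t\neq t'$ then $[t]_i\neq[t']_i$ for all large $i$. Let $\Omega$ be the countable set of pairs $(w,i)$ such that $w\in F(\T_i)$ and either $w=1$, or the last letter of $w$ is $[t]_i^{\epsilon}$ with $j_t^\epsilon(i)$ undefined. Identify $i\in\omega$ with $(1,i)$. For $t\in\T$ and $\epsilon=\pm1$ set
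\[
t^\epsilon\cdot(w,i)=
\begin{cases}
j_t^\epsilon(i)&\text{if $w=1$ and $j_t^\epsilon(i)$ is defined,}\\
([t]_i^\epsilon\, w,\,i)&\text{otherwise,}
\end{cases}
\]
the product being taken in $F(\T_i)$. Then $t$ and $t^{-1}$ act as mutually inverse permutations of $\Omega$, so we have a Borel action of $F(\T)$ on $\Omega$. Let $\A^*$ be the family of subsets of $\Omega$ that differ finitely from a member of $\A$, and put $\fhi(A)=\fhi(A\cap\omega)$ for $A\in\A^*$.

\begin{lemma}\label{lemmaglobal}
Let $g=t_m^{\epsilon_m}\cdots t_1^{\epsilon_1}$ be a reduced word, and let $g_l=t_l^{\epsilon_l}\cdots t_1^{\epsilon_1}$ for $l\leq m$. If $A\in\A^*$ and $gA\subseteq^*\omega$, then $g_lA\in\A^*$ and $\fhi(g_lA)=\fhi(A)$ for all $l\leq m$.
\end{lemma}

\begin{proof}
Choose $n$ such that $t\mapsto[t]_i$ is injective on $\{t_1,\dots,t_m\}$ for all $i\geq n$. Suppose that $g_lv=i\in\omega$ with $i\geq n$, and that $g_{l+1}v\notin\omega$. The word $w=[t_m]_i^{\epsilon_m}\cdots[t_{l+1}]_i^{\epsilon_{l+1}}$ is reduced, so $gv=(w,i)\notin\omega$. Only finitely many $v\in A$ satisfy $v\notin\omega$, or $gv\notin\omega$, or $g_lv\in\{0,\dots,n-1\}$ for some $l$. Removing them gives a set $A_0\in\A$ with $g_lA_0\subseteq\omega$ for all $l$. Hence $g_{l-1}A_0$ is contained in the domain of $j_{t_l}^{\epsilon_l}$, and $g_lA_0$ is its image under this map. Now apply Lemma \ref{lemmahom} $m$ times.
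\end{proof}

\begin{theorem}\label{normalform}
There are an analytic subgroup $\Gamma$ of $S_\infty$, a Borel $\leq_\Gamma$-convex family $\B\subseteq\Pow(\omega)$, and Borel maps $\psi\colon\B\to X$ and $x\mapsto A_x\in\B$, such that $\psi(A_x)=x$ for $x\in X$ and, for $C,C'\in\B$,
\[
C\leq_\Gamma C'\iff\psi(C)\,R\,\psi(C').
\]
\end{theorem}

\begin{proof}
We work on $\Omega$ in place of $\omega$. Let $\B=\{gA\mid g\in F(\T),\ A\in\A^*\}$ and $\psi(gA)=\fhi(A)$. By Lemma \ref{lemmaglobal}, $\psi$ is well defined. Let $\Gamma$ be generated by the permutations coming from $F(\T)$ together with the finitely supported ones. It is analytic, and it leaves $\B$ and $\psi$ invariant. The sets $A_x$ are those of Lemma \ref{lemmaA}.

For $C\subseteq\Omega$ let $Y_C=\{g\in F(\T)\mid gC\in\A^*\}$, which is nonempty exactly when $C\in\B$. Consider the Cayley tree of $F(\T)$, in which $g$ is joined to $t^{\pm1}g$. By Lemma \ref{lemmaglobal}, $Y_C$ contains the geodesic between any two of its elements. So for $C\in\B$ there is a unique $g\in Y_C$ such that either $g=1$ or deleting the first letter of $g$ gives a word outside $Y_C$. This condition on $(C,g)$ is Borel. By (F1), $\B$ and $\psi$ are Borel.

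Suppose $C_0\subseteq C\subseteq C_1$ with $C_0,C_1\in\B$. After a translation we may assume $C_1\in\A^*$. Then $C_0\subseteq^*\omega$, so $C_0\in\A^*$ by Lemma \ref{lemmaglobal}. Lemma \ref{lemmaA}\,i) yields $C\in\A^*$ and $\psi(C_0)\,R\,\psi(C_1)$. By $\Gamma$-invariance, this proves both convexity and the implication from left to right.

Conversely, let $\psi(C)\,R\,\psi(C')$. A finitely supported permutation moves any given member of $\A^*$ into $\A$, since members of $\A$ are coinfinite in $\omega$. So we may assume $C,C'\in\A$. By Lemma \ref{lemmaA}\,ii) there is $C''\subseteq C'$ with $t=(C,C'')\in\T$. Then $tC=C''\subseteq C'$.
\end{proof}

\section{Construction of graphs with prescribed self-embeddings}\label{secgraphs}

In this section $\Gamma$ is an arbitrary analytic subgroup of $S_\infty$. Let $T\subseteq\Cantor$ be the set of sequences with infinitely many $1$'s. It is homeomorphic to the Baire space, so there is a continuous surjection $t\mapsto\gamma_t$ of $T$ onto $\Gamma$. Extend it to a homomorphism $g\mapsto\gamma_g$ of $F(T)$ onto $\Gamma$. Put $F=F(\Cantor)\supseteq F(T)$.

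Let $P_n$ be the quotient of $F({}^n2)$ by the intersection of the kernels of all its homomorphisms into $\mathrm{Sym}(n+1)$. This is a finite group. Restriction of strings induces surjective homomorphisms $P_{n+1}\to P_n$, which we denote by $q\mapsto\bar q$. Let $P$ be the inverse limit, a compact metrizable group, and write $p_n\in P_n$ for the coordinates of $p\in P$. The natural homomorphism $F\to P$ is continuous on $\Cantor$. It is injective, because a nonempty reduced word of length $m$ stays reduced when its letters are restricted to a large $n\geq m$, and is then nontrivial under some homomorphism into $\mathrm{Sym}(m+1)$. We regard $F$ as a subgroup of $P$. Note that $F(T)$ projects onto each $P_n$.

For $i,k\in\omega$, an \emph{$(i,k)$-box} is a subset of $F$ of the form
\[
b=[s_1]^{\epsilon_1}\cdots[s_m]^{\epsilon_m}\qquad(m\geq0,\ \epsilon_l=\pm1),
\]
where each string $s_l$ contains at least $i$ ones, and $\gamma_{t_1}^{\epsilon_1}\cdots\gamma_{t_m}^{\epsilon_m}(i)=k$ for all choices of $t_l\in[s_l]\cap T$. There are countably many boxes, and they are nonempty and compact. The case $m=0$ shows that $\{1\}$ is an $(i,i)$-box for every $i$.

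\begin{lemma}\label{lemmabox}
\begin{enumerate}[i)]
\item If $g\in F(T)$ and $b$ is an $(i,k)$-box, then $gb$ is contained in an $(i,\gamma_g(k))$-box.
\item If $p\in P$ belongs to an $(i,k_i)$-box for every $i$, then $p\in F(T)$ and $\gamma_p(i)=k_i$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We may assume $g=t^\epsilon$ with $t\in T$. By continuity, $t$ has an initial segment $s$ with at least $i$ ones such that $\gamma_{t'}^\epsilon(k)=\gamma_t^\epsilon(k)$ for all $t'\in[s]\cap T$. The box $[s]^\epsilon b$ is as required.

ii) Clearly $p\in F$. Each letter of the reduced word of $p$ occurs in every word representing $p$, so it has at least $i$ ones for every $i$. Thus $p\in F(T)$. Fix $i$, and write $p=t_1^{\epsilon_1}\cdots t_m^{\epsilon_m}$ with $t_l\in[s_l]$ according to an $(i,k_i)$-box. Choose a map $r\colon\Cantor\to T$ which is the identity on $T$ and does not change the first $\max_l|s_l|$ digits of any sequence. It extends to a homomorphism $F\to F(T)$ fixing $p$. So $p=r(t_1)^{\epsilon_1}\cdots r(t_m)^{\epsilon_m}$ with $r(t_l)\in[s_l]\cap T$, whence $\gamma_p(i)=k_i$.
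\end{proof}

We take the sets $P_n$ to be pairwise disjoint, and put $L(b)=\{p_n\mid p\in b,\ n\in\omega\}$ for $b\subseteq P$. For closed $b'$ we have $b\subseteq b'$ if and only if $L(b)\subseteq L(b')$.

We now define the graphs. Start with the following coloured vertices, called \emph{hubs}. Each colour is an integer $\geq5$, and colours are different unless stated otherwise.
\begin{itemize}
\item The elements of the groups $P_n$, with one colour for each $n$.
\item The pairs $(q,a)\in P_{n+1}\times P_{n+1}$, with one colour for each $n$ and $a$. The pair $(q,a)$ is joined to $q\in P_{n+1}$ and to $\overline{qa}\in P_n$.
\item Vertices $v_k$, for $k\in\omega$, all of one colour.
\item Vertices $u_i$, for $i\in\omega$, and one more vertex $*$.
\end{itemize}
For each hub, of colour $c$ say, add a new cycle of length $c$, its \emph{rim}, and join the hub to all vertices of the rim. The graph obtained so far is the \emph{core} $\Core$.

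Next, for all $i,k$ and every $(i,k)$-box $b$, add countably infinitely many \emph{stars with label} $(i,k,b)$. Such a star has a \emph{centre}, joined to $u_i$ and $v_k$. For every $q\in L(b)$ it has a \emph{leaf at $q$}, joined to the centre and to $q$.

Finally, given $A\subseteq\omega$, add for each $k\in A$ a \emph{mark} $m_k$, joined to $v_k$ and $*$. Call the resulting graph $G_A$. It is an induced subgraph of $G_\omega$, and $A\mapsto G_A$ is Borel.

Let $\Lambda$ be the group of those automorphisms $\alpha$ of $\Core$ for which there is $g\in F(T)$ such that $\alpha$ fixes $*$ and all the $u_i$, and acts on the other hubs by
\[
q\mapsto g_nq\ \ (q\in P_n),\qquad (q,a)\mapsto(g_{n+1}q,a)\ \ (q,a\in P_{n+1}),\qquad v_k\mapsto v_{\gamma_g(k)} .
\]
This $g$ is unique, and we denote it by $g_\alpha$. The homomorphism $\alpha\mapsto g_\alpha$ is onto $F(T)$. Its kernel is the product of the finite symmetry groups of the rims.

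\begin{lemma}\label{lemmaemb}
The restrictions to $\Core$ of the embeddings of $G_A$ into $G_{A'}$ are exactly the $\alpha\in\Lambda$ such that $\gamma_{g_\alpha}A\subseteq A'$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Lambda$ and $g=g_\alpha$, with $\gamma_gA\subseteq A'$. By Lemma \ref{lemmabox}\,i), we can assign to each star, with label $(i,k,b)$ say, a star with a label $(i,\gamma_g(k),b')$ such that $gb\subseteq b'$. Since every label is used infinitely often, we can do so injectively. Send centres to the corresponding centres, the leaf at $q\in P_n$ to the leaf at $g_nq$ of the corresponding star, and $m_k$ to $m_{\gamma_g(k)}$. This extends $\alpha$ to an embedding.

Conversely, let $\eta\colon G_A\to G_{A'}$ be an embedding. Without the rims, $G_{A'}$ has no triangles. So the neighbourhood of a vertex contains a cycle only if the vertex is a hub, and the only such cycle is its rim. Hence $\eta$ sends each hub to a hub of the same colour, and maps rim onto rim. In particular $\eta$ fixes $*$ and the $u_i$, permutes each $P_n$, and satisfies $\eta(v_k)=v_{j(k)}$ for some injection $j$.

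For $q,a\in P_{n+1}$, the two hubs adjacent to $(q,a)$ show that $\eta(q,a)=(\eta(q),a)$ and $\eta(\overline{qa})=\overline{\eta(q)a}$. Taking $q=1$, we see that $\eta$ acts on $P_n$ as left multiplication by $p_n=\overline{\eta(1_{P_{n+1}})}$. It follows that $p_n=\overline{p_{n+1}}$ for all $n$, so these are the coordinates of some $p\in P$.

The centre of a star with label $(i,k,b)$ goes to a common neighbour of $u_i$ and $v_{j(k)}$, that is, to the centre of a star with a label $(i,j(k),b')$. Its leaf at $q\in P_n$ goes to a common neighbour of this centre and $p_nq$. Therefore $L(pb)\subseteq L(b')$, and $pb\subseteq b'$. Applied to the labels $(i,i,\{1\})$, this shows that $p$ belongs to an $(i,j(i))$-box for every $i$. By Lemma \ref{lemmabox}\,ii), $p\in F(T)$ and $j=\gamma_p$. In particular $j$ is onto, and $\eta\restriction\Core\in\Lambda$. Finally, for $k\in A$ the mark $m_k$ goes to a common neighbour of $*$ and $v_{j(k)}$, so $j(k)\in A'$.
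\end{proof}

It remains to recognize and decode the graphs in $[G_\emptyset,G_\omega]$. A \emph{chart} of $K\in\Gr$ is an embedding $\iota\colon\Core\to K$ such that $\iota$ extends to an embedding of $G_\emptyset$ into $K$, and $\iota^{-1}$ extends to an embedding of $K$ into $G_\omega$.

\begin{lemma}\label{lemmacoset}
A graph $K$ has a chart if and only if $K\in[G_\emptyset,G_\omega]$. If $\iota$ is one chart of $K$, then the charts of $K$ are exactly the maps $\iota\circ\alpha$ with $\alpha\in\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemmaemb}, every element of $\Lambda$ extends both to a self-embedding of $G_\emptyset$ and to one of $G_\omega$. So if $\iota$ is a chart, then so is $\iota\circ\alpha$ for $\alpha\in\Lambda$.

Let $\eta\colon G_\emptyset\to K$ and $\zeta\colon K\to G_\omega$ be embeddings. Then $\alpha=(\zeta\circ\eta)\restriction\Core$ is in $\Lambda$, by Lemma \ref{lemmaemb}. Composing $\zeta$ with a self-embedding of $G_\omega$ which extends $\alpha^{-1}$, we see that $\eta\restriction\Core$ is a chart. If $\iota,\iota'$ are charts, and we choose $\eta$ extending $\iota'$ and $\zeta$ extending $\iota^{-1}$, then $\iota'=\iota\circ\alpha$.
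\end{proof}

Let $\iota\colon\Core\to K$ be any embedding. The \emph{trace} of a vertex $y$ of $K$ outside $\iota(\Core)$ is the set of $c\in\Core$ such that $\iota(c)$ is adjacent to $y$. Call $y$ a centre, a leaf or a mark of $(K,\iota)$ if its trace has the form $\{u_i,v_k\}$, $\{q\}$ with $q\in\bigcup_nP_n$, or $\{*,v_k\}$, respectively. For a centre $z$, let $L_\iota(z)$ be the set of $q$ such that $z$ is adjacent to a leaf with trace $\{q\}$.

\begin{lemma}\label{lemmachart}
An embedding $\iota\colon\Core\to K$ is a chart if and only if the following hold.
\begin{enumerate}[(1)]
\item Every vertex outside $\iota(\Core)$ is a centre, a leaf or a mark, and every edge between such vertices joins a centre to a leaf. No leaf is adjacent to two centres. Distinct marks have distinct traces, and so do distinct leaves adjacent to the same centre.
\item For every centre $z$ with trace $\{u_i,v_k\}$ there is an $(i,k)$-box $b$ such that $L_\iota(z)\subseteq L(b)$.
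\item For every $(i,k)$-box $b$ there are infinitely many centres $z$ with trace $\{u_i,v_k\}$ such that $L(b)\subseteq L_\iota(z)$.
\end{enumerate}
In particular, the set of pairs $(K,\iota)\in\Gr\times{}^{\Core}\omega$ such that $\iota$ is a chart of $K$ is Borel. Moreover, if $\iota$ is a chart and $C$ is the set of $k$ such that some mark has trace $\{*,v_k\}$, then $K\equiv G_C$.
\end{lemma}

\begin{proof}
An extension of $\iota^{-1}$ to an embedding $K\to G_\omega$ preserves traces, which gives (1) and (2). An extension of $\iota$ to $G_\emptyset$ gives (3).

Assume (1) and (2). Each centre of $K$, together with the leaves adjacent to it, can be placed in any one of infinitely many stars of $G_\omega$. The same is true of a leaf adjacent to no centre. Indeed, each $q\in P_n$ is $g_n$ for some $g\in F(T)$, and $g$ lies in a box by Lemma \ref{lemmabox}\,i). Choose distinct stars for these countably many pieces, and send the mark with trace $\{*,v_k\}$ to $m_k$. This extends $\iota^{-1}$ to an embedding of $K$ into $G_C$.

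Assume (1) and (3). Choose distinct centres of $K$ for the stars of $G_C$, as allowed by (3), and send $m_k$ to the mark with trace $\{*,v_k\}$. This extends $\iota$ to an embedding of $G_C$ into $K$.
\end{proof}

\begin{theorem}\label{realization}
For every analytic subgroup $\Gamma$ of $S_\infty$, the graphs $G_A$ have the following properties.
\begin{enumerate}[i)]
\item $G_A\sqsubseteq G_{A'}$ if and only if $A\leq_\Gamma A'$.
\item The interval $[G_\emptyset,G_\omega]$ is Borel, and there is a Borel map $\kappa$ from it to $\Pow(\omega)$ such that $K\equiv G_{\kappa(K)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part i) follows from Lemma \ref{lemmaemb}. By Lemmas \ref{lemmacoset} and \ref{lemmachart}, for ii) it suffices to show that the graphs with a chart form a Borel set, on which a chart can be chosen in a Borel way. We single out a compact set of charts for each of them.

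Let $\iota$ be a chart of $K$. For a centre $z$ put
\[
b_\iota(z)=\{p\in P\mid\forall n\ (p_n\in L_\iota(z))\}.
\]
This set is compact. By (2) it is contained in a box, hence in $F$, and by (3) it is nonempty for some $z$. Take the least such $z\in\omega$. Let $p(K,\iota)$ be the element $p$ of $b_\iota(z)$ for which $\langle\iota(p_n)\mid n\in\omega\rangle$ is lexicographically least. As the $P_n$ are finite, K\"onig's lemma shows that $p(K,\iota)$ is a Borel function of $(K,\iota)$.

For $\alpha\in\Lambda$, the charts $\iota$ and $\iota\circ\alpha$ have the same range and the same centres, and $b_{\iota\circ\alpha}(z)=g_\alpha^{-1}b_\iota(z)$. The corresponding sets of sequences of vertices of $K$ are the same. Therefore
\begin{equation}\label{equivariance}
p(K,\iota\circ\alpha)=g_\alpha^{-1}\,p(K,\iota).
\end{equation}

Let $D\subseteq F$ consist of the empty word and the reduced words whose first letter is $t^{\pm1}$ with $t\notin T$. By (F1), $D$ is Borel in $P$. Each coset $F(T)p$ in $F$ meets $D$ in exactly one point, obtained by deleting the longest initial segment of $p$ that lies in $F(T)$. Call a chart $\iota$ of $K$ \emph{normal} if $p(K,\iota)\in D$. This is a Borel condition. By \eqref{equivariance} and Lemma \ref{lemmacoset}, each $K\in[G_\emptyset,G_\omega]$ has a normal chart, and its normal charts are exactly the charts that agree with this one on the hubs. They form a compact subset of ${}^{\Core}\omega$, since there are finitely many possibilities on each rim. Now apply (F2).
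\end{proof}

\section{The main theorem}\label{secmain}

\begin{theorem}\label{main}
Embeddability between countable graphs is convexly universal. In particular, the pair $(\sqsubseteq,\equiv)$ is invariantly universal.
\end{theorem}

\begin{proof}
Let $R$ be an analytic quasi-order on $X$, which we may assume nonempty. Take $\Gamma$, $\B$, $\psi$ and $x\mapsto A_x$ from Theorem \ref{normalform}, and apply Theorem \ref{realization} to $\Gamma$. Define
\[
B=\{K\in[G_\emptyset,G_\omega]\mid\kappa(K)\in\B\},\qquad h=\psi\circ\kappa,\qquad f(x)=G_{A_x}.
\]
All of these are Borel. For $K,K'\in[G_\emptyset,G_\omega]$ we have $K\sqsubseteq K'\iff\kappa(K)\leq_\Gamma\kappa(K')$. Since $[G_\emptyset,G_\omega]$ is convex and $\B$ is $\leq_\Gamma$-convex, $B$ is convex. For $K,K'\in B$,
\[
K\sqsubseteq K'\iff\kappa(K)\leq_\Gamma\kappa(K')\iff h(K)\,R\,h(K').
\]
Finally, $A_x\leq_\Gamma\kappa(f(x))\leq_\Gamma A_x$. Hence $f(x)\in B$ and $h(f(x))\,E_R\,x$.
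\end{proof}

The next theorem shows that convex sets could not have been avoided. The auxiliary quasi-order in its proof is a variant of an example from the introduction of \cite{CMMR}.

\begin{theorem}\label{criterion}
Let $S$ be an analytic quasi-order on $Z$. The pair $(S,E_S)$ is invariantly universal if and only if every analytic quasi-order is Borel bireducible with the restriction of $S$ to a Borel convex set. In this case every finite bounded partial order is isomorphic to an interval of $Z/E_S$.
\end{theorem}

\begin{proof}
The condition is sufficient because convex sets are $E_S$-invariant. For necessity, let $R$ be an analytic quasi-order on $X\neq\emptyset$. Extend it to $R^+$ on $X^+=X\cup\{\top\}$ by putting $\top$ strictly above all of $X$. Fix an analytic non-Borel set $A\subseteq\Cantor$, and define an analytic quasi-order $Q$ on $\Cantor\times X^+$ by
\[
(a,x)\,Q\,(a',x')\iff a=a'\wedge(a\in A\vee x\,R^+\,x').
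\]
Let $B_0\subseteq Z$ be Borel and $E_S$-invariant, with Borel reductions $f$ of $Q$ to $S\restriction B_0$ and $h$ of $S\restriction B_0$ to $Q$.

Let $H_a$ be the convex hull of $f(\{a\}\times X^+)$. The set $\{a\mid H_a\subseteq B_0\}$ is coanalytic. It contains $A$, because for $a\in A$ the set $H_a$ is a single $E_S$-class meeting $B_0$. Since $A$ is not coanalytic, we can fix $a\notin A$ with $H_a\subseteq B_0$.

Write $h(f(a,\top))=(a',y)$. For each $x\in X$, the point $h(f(a,x))$ is strictly $Q$-below $(a',y)$. So $a'\notin A$ and $h(f(a,x))\in\{a'\}\times X$. The set $\{a'\}\times X$ is downward closed for $Q$. Hence the convex hull of $f(\{a\}\times X)$ is contained in the Borel set $B_1=h^{-1}(\{a'\}\times X)$.

Having convex hull contained in $B_1$ is a property which is $\boldsymbol\Pi^1_1$ on $\boldsymbol\Sigma^1_1$. By repeated use of (F3) we get Borel sets $Y_n$ with this property, such that $f(\{a\}\times X)\subseteq Y_0$ and $Y_{n+1}$ contains the convex hull of $Y_n$. Their union $B\subseteq B_1$ is Borel and convex. Then $x\mapsto f(a,x)$ reduces $R$ to $S\restriction B$, and $h$ reduces $S\restriction B$ to a copy of $R$.

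If $R$ is a finite bounded partial order, then $B/E_S$ is isomorphic to $R$. Being convex and bounded, it is an interval.
\end{proof}

\section{Applications}\label{secappl}

\subsection{Intervals of the embeddability order}

\begin{corollary}\label{intervals}
A partial order is isomorphic to an interval of $\Gr/{\equiv}$ if and only if it is bounded and isomorphic to $X/E_R$ for some analytic quasi-order $R$ on a standard Borel space $X$. In this case it is realized by an interval $[G,H]$ which is Borel.
\end{corollary}

\begin{proof}
If $R$ has a least element $x_0$ and a greatest element $x_1$, the convex set $B$ given by Theorem \ref{main} is $[f(x_0),f(x_1)]$. Conversely, every interval is a nonempty analytic set. So it is a continuous image of the Baire space, and $\sqsubseteq$ pulls back to an analytic quasi-order with the same quotient.
\end{proof}

This covers all countable bounded partial orders, the real segment $[0,1]$ and $\Pow(\omega)/\mathrm{Fin}$. It also covers $\omega_1+1$ and its reverse: for linear orders $L,L'$ on $\omega$, let $L\,R\,L'$ if $L'$ is ill-founded or $L$ embeds into $L'$.

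\subsection{Bi-embeddability and classwise Borel embeddability}

Following \cite{MR}, an analytic equivalence relation $E$ on $X$ \emph{classwise Borel embeds} into $E'$ if there are a Borel $E'$-invariant set $B$ and a bijection $X/E\to B/E'$ which has a Borel lifting, as does its inverse. This strengthens the faithful Borel reducibility of Friedman and Stanley \cite{FS}. Applying Theorem \ref{main} to $R=E$ we get the following.

\begin{corollary}
Every analytic equivalence relation classwise Borel embeds into bi-embeddability on $\Gr$. The invariant Borel set can be chosen so that embeddability is symmetric on it.
\end{corollary}

For instance, some Borel class of graphs closed under bi-embeddability consists of exactly $\aleph_1$ bi-embeddability classes, which are pairwise incomparable.

\subsection{Universal and existential sentences}

A sentence of $\L_{\omega_1\omega}$ is \emph{universal} if it is built from atomic and negated atomic formulas by countable conjunctions, countable disjunctions and universal quantifiers. \emph{Existential} sentences are defined dually. By a theorem of Malitz \cite{Mal}, a sentence preserved under substructures is equivalent to a universal one. We can thus sharpen \cite[Theorem 3.9]{FMR}.

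\begin{corollary}
Every analytic quasi-order is Borel bireducible with embeddability on the class of graphs on $\omega$ satisfying the conjunction of one universal and one existential sentence of $\L_{\omega_1\omega}$.
\end{corollary}

\begin{proof}
Let $B$ be given by Theorem \ref{main}, and let $B^\downarrow$ and $B^\uparrow$ be its downward and upward closures. By convexity, the analytic set $B^\downarrow\setminus B$ is downward closed and disjoint from the analytic set $B^\uparrow$. Alternating Lusin separation with downward closure $\omega$ times, we get a downward closed Borel set $D_0\supseteq B^\downarrow\setminus B$ disjoint from $B^\uparrow$. Then $D_1=D_0\cup B$ is also downward closed, and $B=D_1\setminus D_0$.

By the theorem of Lopez-Escobar \cite[16.8]{Kec}, there is a sentence whose countable models are the finite graphs and the copies of members of $D_i$. It is preserved under substructures of countable models, hence of all models by the L\"owenheim--Skolem theorem. So it is equivalent to a universal sentence $\chi_i$, and $\chi_1\wedge\neg\chi_0$ defines $B$.
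\end{proof}

Neither conjunct can be dropped. A nonempty universal class contains the complete or the edgeless graph, which is minimal, and a nonempty existential class contains the random graph, which is greatest. So no such class realizes $(\mathbb Z,\leq)$.

\subsection{Homomorphisms and weak-homomorphisms}

We use the terminology of \cite{FMR}: a \emph{homomorphism} preserves the relations and their negations, while a \emph{weak-homomorphism} only has to preserve the relations. For structures with two binary relations, both notions give quasi-orders that are invariantly universal with respect to isomorphism \cite[Theorem 3.5]{FMR}. They behave differently for the stronger property.

\begin{corollary}
\begin{enumerate}[i)]
\item The homomorphism relation on $\Gr$ is convexly universal.
\item Let $S$ be the weak-homomorphism relation on $\Gr$, or on the structures with two binary relations on $\omega$. Then $(S,E_S)$ is not invariantly universal.
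\end{enumerate}
\end{corollary}

\begin{proof}
i) Call two vertices twins if they have the same neighbours. Let $K^\circ$ be the subgraph of $K$ induced by the least vertex of each class of twins. It has no distinct twins, and there are homomorphisms between $K$ and $K^\circ$ in both directions. A homomorphism defined on a graph without distinct twins is an embedding. So $K$ is homomorphic to $K'$ if and only if $K^\circ\sqsubseteq K'^{\circ}$. The graphs $G_A$ have no distinct twins. Hence, with the notation of the proof of Theorem \ref{main}, we can use the set of $K$ such that $K^\circ$ is infinite and lies in $B$, together with the maps $f$ and $K\mapsto h(K^\circ)$.

ii) The disjoint union of two structures is their least upper bound for $S$. So every interval of the quotient is a join-semilattice. The six-element partial order $0<a,b<c,d<1$, with $a,b$ incomparable and $c,d$ incomparable, is not. Apply Theorem \ref{criterion}.
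\end{proof}

Part ii) provides the natural counterexample requested in \cite[Question 6.4]{CMMR}.

\subsection{Isometric embeddings between Polish metric spaces}

Polish metric spaces are coded by closed subsets of the Urysohn space, as in \cite[Subsection 5.5]{CMMR}.

\begin{corollary}
Isometric embeddability between Polish metric spaces is convexly universal, and this is witnessed by sets of discrete spaces.
\end{corollary}

\begin{proof}
The infinite spaces whose nonzero distances all belong to $\{1,2\}$ form a Borel convex set of discrete spaces. Such a space amounts to a graph, whose edges are the pairs at distance $1$, and isometric embeddings correspond to graph embeddings. As in \cite[Subsection 5.5]{CMMR}, the translation is Borel in both directions. The result follows from Theorem \ref{main}.
\end{proof}

\section{Open problems}\label{secopen}

Among the relations of \cite[Section 5]{CMMR}, we have dealt only with isometric embeddability of discrete and of arbitrary Polish metric spaces. Our graphs contain many cycles, and the construction does not seem to adapt to tree-like objects.

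\begin{question}
Is $(S,E_S)$ invariantly universal when $S$ is embeddability between combinatorial trees, coloured linear orders, dendrites or ultrametric Polish spaces? What about the other relations of \cite[Section 5]{CMMR}?
\end{question}

By Theorem \ref{criterion}, a negative answer would follow from finding one finite bounded partial order which is not an interval.

For algebraic structures, the substructures lying between two codes are harder to describe than for graphs. Theorem \ref{normalform} does not mention graphs, however, so it would suffice to prove an analogue of Theorem \ref{realization}.

\begin{question}
Is embeddability between countable groups, or between countable fields, convexly universal?
\end{question}

\begin{thebibliography}{CMMR13}

\bibitem[Aba03]{Aba} F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. 197 (2003), 14--67.

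\bibitem[BCM20]{BCM} A.~D. Brooke-Taylor, F.~Calderoni and S.~K. Miller, \emph{Invariant universality for quandles and fields}, Fund. Math. 251 (2020), 1--16.

\bibitem[CMR18]{CMR} F.~Calderoni and L.~Motto Ros, \emph{Universality of group embeddability}, Proc. Amer. Math. Soc. 146 (2018), 1765--1780.

\bibitem[CMMR13]{CMMR} R.~Camerlo, A.~Marcone and L.~Motto Ros, \emph{Invariantly universal analytic quasi-orders}, Trans. Amer. Math. Soc. 365 (2013), 1901--1931; arXiv:1003.4932.

\bibitem[FS89]{FS} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem[FMR11]{FMR} S.-D. Friedman and L.~Motto Ros, \emph{Analytic equivalence relations and bi-embeddability}, J. Symbolic Logic 76 (2011), 243--266; arXiv:1112.0344.

\bibitem[Kec95]{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

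\bibitem[KL04]{KL} J.~Kellendonk and M.~V. Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput. 14 (2004), 87--114.

\bibitem[LR05]{LR} A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. 357 (2005), 4839--4866.

\bibitem[Mal69]{Mal} J.~Malitz, \emph{Universal classes in infinitary languages}, Duke Math. J. 36 (1969), 621--630.

\bibitem[MR12]{MR} L.~Motto Ros, \emph{On the complexity of the relations of isomorphism and bi-embeddability}, Proc. Amer. Math. Soc. 140 (2012), 309--323.

\bibitem[Ros05]{Ros} C.~Rosendal, \emph{Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic 70 (2005), 1325--1340.

\end{thebibliography}

\end{document}
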